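\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ones}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\tpi}{\widetilde\pi}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Minimax spectral estimation on an unknown domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
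We observe $n$ independent points with density $f$ on a bounded open set $\Omega\subset\R^d$, where neither $f$ nor $\Omega$ is known. We estimate the Neumann or Dirichlet eigenvalues of $\Delta+\alpha\nabla\log f\cdot\nabla$, with no spectral gap assumption. If $\alpha\ne0$, $f$ is of class $C^s$ and $\partial\Omega$ is of class $C^\gamma$, with $s,\gamma\ge2$, the minimax rate is
\[
n^{-\frac12}+n^{-\frac{4s}{4s+d}}+n^{-\theta+o(1)},\qquad
\theta=\frac{(2\gamma-1)(4\gamma+2d-3)}{(\gamma+d-1)(4\gamma+d-2)},
\]
except possibly when $s<\gamma<3$ and $d\ge46$. Efficient estimators exist when $s>d/4$ and $\theta>1/2$. For uniform observations we find the minimax exponent for all $\gamma\ge2$ and $d\ge2$. The exponent $\theta$ comes from boundary oscillations far below the scale at which $\Omega$ can be reconstructed. It is attained by a $U$-statistic that discards nearby pairs of points lying at different depths.
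\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spectral methods and unknown supports}
Spectral clustering, Laplacian eigenmaps and diffusion maps describe a point cloud through the bottom of the spectrum of a graph Laplacian. For points drawn from a density $f$, the population version of this matrix is a weighted Laplace operator such as
\[
\Delta_f=\Delta+\alpha\nabla\log f\cdot\nabla .
\]
García Trillos, Li and Venkatraman \cite{GLV} asked how well such a spectrum can be learned by any method. Chaubet and Divol \cite{CD} settled the question on a \emph{known} manifold \emph{without boundary}. For $f$ of regularity $s\ge2$, they showed that the average of an isolated cluster of eigenvalues has minimax rate $n^{-1/2}+n^{-4s/(4s+d)}$. Their first two open questions concern supports that have a boundary and supports that are unknown.

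Data that fill a region of $\R^d$ present both difficulties at once. This leads to three questions.
\begin{enumerate}
\item What is the minimax rate for an eigenvalue when the density and the domain are both unknown?
\item When is efficient estimation possible?
\item If the observations are uniform, so that only the geometry is unknown, how well can the frequencies of the drum $\Omega$ be predicted?
\end{enumerate}
The answers involve a new exponent, which depends on the regularity $\gamma$ of the boundary:
\begin{equation}\label{eq:theta}
\theta=\frac{(2\gamma-1)(4\gamma+2d-3)}{(\gamma+d-1)(4\gamma+d-2)}.
\end{equation}
An unknown boundary does not change the rate when $\gamma\ge s+1$, but in general it does. For $\gamma=2$ and any $s\ge2$, efficient estimation is possible in dimension $d\le7$. In dimension $d\ge9$ no estimator converges at the rate $n^{-1/2}$, even for uniform data.

\subsection{Notation and geometrical context}
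Throughout, $d\ge2$, $m=d-1$, and $\alpha\in\R$ is fixed. We write $C^\sigma$ for the Hölder spaces, with the convention $C^k=C^{k-1,1}$ in regularity assumptions of integer order. Convergence in $C^1$ has its usual meaning. The $L^p$-norm is $\|\cdot\|_p$, and $\lesssim$ hides constants that depend only on the parameters of the problem.

Let $s,\gamma\ge2$ and $L>0$. The model $\cP_{\gamma,s}(L)$ consists of the probability measures $P=f\ones_\Omega\dd y$ with $\Omega=\{F>0\}\subset B(0,L)$, where $F,f:\R^d\to\R$ satisfy
\[
\|F\|_{C^\gamma}\le L,\qquad |F|+|\nabla F|\ge 1/L,\qquad \|f\|_{C^s}\le L,\qquad f\ge1/L .
\]
The position, shape and topology of $\Omega$ are unknown. The \emph{uniform model} $\cU_\gamma(L)$ is the submodel in which $f$ is constant.

Fix either the Neumann or the Dirichlet condition. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta_f$ on $\Omega$, repeated according to multiplicity. They are the min-max values of $\int_\Omega|\nabla\varphi|^2f^\alpha/\int_\Omega\varphi^2f^\alpha$ on $H^1(\Omega)$ or $H_0^1(\Omega)$. Eigenfunctions are normalized by $\int_\Omega\varphi^2f^\alpha=1$. We fix an index $\ell$ and observe $X_1,\dots,X_n$ i.i.d.\ with law $P$.

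\subsection{Minimax estimation of eigenvalues}
Set $\theta'=\gamma(s+1)/(\gamma+d-1)$.

\begin{theorem}[Estimation of eigenvalues, upper bound]\label{thm:upper}
For every $\eta>0$ there are estimators $\hat\lambda_\ell$ such that
\[
\sup_{\cP_{\gamma,s}(L)}\E|\hat\lambda_\ell-\lambda_\ell|\lesssim n^{-\frac12}+n^{-\frac{4s}{4s+d}}+n^{-\min(\theta,\theta')+\eta}.
\]
The exponent $\theta'$ can be omitted unless $s<\gamma<3$ and $d\ge46$.

If $s>d/4$ and $\theta>1/2$, the estimators can be chosen so that, whenever $\lambda_\ell$ is simple with eigenfunction $\varphi$,
\begin{equation}\label{eq:eff}
\hat\lambda_\ell-\lambda_\ell=\frac1n\sum_{i=1}^n\psi(X_i)+o_{\mathbf P}(n^{-1/2}),\qquad
\psi=\alpha f^{\alpha-1}\bigl(|\nabla\varphi|^2-\lambda_\ell\varphi^2\bigr).
\end{equation}
\end{theorem}

The function $\psi$ is the efficient influence function in the smaller model where $\Omega$ is known.

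\begin{theorem}[Estimation of eigenvalues, lower bound]\label{thm:lower}
Let $\alpha\ne0$, and let $\ell\ge2$ in the Neumann case. If $L$ is large enough, then for large $n$,
\[
\inf_{\hat\lambda}\sup_{\cP_{\gamma,s}(L)}\E|\hat\lambda-\lambda_\ell|\gtrsim n^{-\frac12}+n^{-\frac{4s}{4s+d}}+n^{-\theta}.
\]
The first two terms are already necessary on a fixed, known, smooth domain.
\end{theorem}

\begin{theorem}[Uniform observations]\label{thm:uniform}
Let $\ell\ge2$ in the Neumann case, and set
\[
\theta_{\mathrm u}=\min\Bigl(\frac{2\gamma+d-1}{2\gamma+2d-2},\ \theta\Bigr).
\]
If $L$ is large enough, then for every $\eta>0$ and large $n$,
\[
n^{-\theta_{\mathrm u}}\lesssim\inf_{\hat\lambda}\sup_{\cU_\gamma(L)}\E|\hat\lambda-\lambda_\ell|\lesssim n^{-\theta_{\mathrm u}+\eta}.
\]
\end{theorem}

The first term in the minimum is the usual exponent for linear functionals of a boundary. For $\gamma=2$ we have $\theta=\frac{3(2d+5)}{(d+1)(d+6)}$, which is the smaller of the two as soon as $d\ge6$.

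\begin{remark}\label{rem:corner}
Let us check the assertion about $\theta'$. If $s\ge\min(\gamma,3)$, then $\gamma(s+1)\ge4\gamma-2$, so $\theta'>\theta$. If $s<3\le\gamma$, then $\theta'\ge\frac{3(s+1)}{d+2}>\frac{4s}{4s+d}$. Since $s\ge2$, we also have $\theta'>\theta$ whenever $(4\gamma-1)(\gamma+1)>m(\gamma-2)$, and this holds for $\gamma<3$ and $m\le44$. Finally, $s>d/4$ implies $\theta'>1/2$, which is why \eqref{eq:eff} has no exceptional case.
\end{remark}

\subsection{Functional estimation near a boundary}
We explain informally where $\theta$ comes from. Let $r_0=n^{-1/(\gamma+m)}$ and $\delta=r_0^\gamma$. The sample determines the height of the boundary to precision $\delta$, and its slope to precision $\delta/r_0$. The second derivative of an eigenvalue with respect to the boundary is a quadratic form of order one. Hence ripples of wavelength $r\ll r_0$ and height $r^\gamma$ shift the eigenvalue by $r^{2\gamma-1}$.

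The wavelength can be seen only through pairs of points at horizontal distance at most $r$. About $n^2r^{m+2\gamma}$ such pairs lie inside the ripples. They must be distinguished from all the pairs whose heights are compatible with what is known about the boundary. There are about $n^2r^m\cdot\delta\cdot(r\delta/r_0)$ of those. The first count equals the square root of the second when $r^{2\gamma-1}=n^{-\theta}$.

A standard quadratic $U$-statistic uses all $n^2r^m\delta^2$ pairs in the boundary layer, and its variance is too large by a power of $n$. Our estimator discards the pairs whose heights differ by more than $r\delta/r_0$. In such a pair, the upper point already shows that the location of the lower one is inside $\Omega$. The expected contribution of the discarded pairs is therefore smooth in each variable, and is almost annihilated by a high-pass filter. The other terms of the Taylor expansion mix the boundary and the density. We treat them together, at all orders.

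\subsection{Related work}
The rate $n^{-4s/(4s+d)}$ goes back to Bickel and Ritov \cite{BR} and Birgé and Massart \cite{BM}. Expanding eigenvalues around a preliminary estimator is the method of \cite{CD}. Minimax rates for eigenvalues and eigenfunctions taken jointly are obtained in \cite{GLV}, and in \cite{CL} for unions of manifolds. A central limit theorem for graph Laplacian eigenvalues around their means is proved in \cite{LGLS}. Convergence rates of graph Laplacians in the presence of a boundary are given in \cite{PH,AV}.

For the estimation of the boundary itself, see \cite{KT,AAL}. Volumes and integral functionals of a boundary are studied in \cite{Gay,RS,RW}. Their second derivatives are bounded on $L^2$, whereas the second shape derivative of an eigenvalue is governed by the $H^{1/2}$-norm; see for instance \cite{DL}. To our knowledge, the minimax rate for an eigenvalue of an unknown domain had not been determined, even for uniform data.

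Several of our tools are borrowed. The multiscale truncation of higher-order terms comes from \cite{KP,RLTV}. Feeding independent subsamples to the arguments of a Taylor coefficient follows Koltchinskii and Li \cite{KL}. Bounding a Hilbert--Schmidt norm by randomizing all arguments but one is the device behind Littlewood's inequality for bilinear forms. Priors that differ only through close pairs appear in variance estimation \cite{SGWH}, where two-scale phenomena were recently found by Dobriban, Mukherjee, Robins and Wang \cite{DMRW} and by Aronow and Lopatto \cite{AL}.

\subsection{Open questions}
We do not know whether the factor $n^\eta$ can be removed, or whether $\theta'$ is needed in the exceptional range. Boundaries with $\gamma<2$ and the estimation of eigenfunctions are not treated here. Our estimators depend on $s,\gamma,L$ and are not designed to be computationally efficient.

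\subsection*{Organization}
Section~\ref{sec:functional} treats general functionals of a density and its boundary. Section~\ref{sec:spectral} applies the result to the spectrum. The lower bounds are proved in Section~\ref{sec:lower}. Two technical lemmas are proved in the appendices.

\section{Functional estimation with an unknown boundary}\label{sec:functional}

Let $O$ be a smooth bounded open set and $\Sigma=\partial O$. Identify a neighborhood of $\Sigma$ smoothly with $\Sigma\times[-1,1]$, so that $O$ corresponds to $t<0$. In this collar, the Lebesgue measure is $J(x,t)\dd x\dd t$. For $\|h\|_\infty<1/4$, let $\Omega_h$ be the set that equals $\{t<h(x)\}$ in the collar and $O$ elsewhere.

A \emph{local model} is a subset of $\cP_{\gamma,s}(L)$ or $\cU_\gamma(L)$ whose domains are of the form $\Omega_h$, with $\|h\|_\infty\le1/8$, $\|h\|_{C^\gamma}\lesssim1$, and $h$ in a small $C^1$-neighborhood of a given function. We fix one and assume that $\gamma\le s+1$. In the uniform model we take $s=\gamma$.

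Define
\[
z_f=\frac1{2s+d},\quad z_h=\frac1{\gamma+m},\quad \rho=\gamma z_h,\quad \iota=\frac{z_h}{4\gamma+m-1},\quad Z_h=z_h+m\iota .
\]
Then $\theta=(2\gamma-1)Z_h$, $\theta'=(s+1)\rho$, $z_f\le z_h$, and
\begin{equation}\label{eq:id}
1+\rho=(2\gamma+m)z_h,\qquad dZ_h+z_h-2-2\rho=-2\theta,\qquad \rho-Z_h\ge(4\gamma-1)\iota .
\end{equation}
We fix a target exponent $e>0$ such that
\begin{equation}\label{eq:e}
e\le\min\Bigl(\frac12,\frac{4s}{4s+d}\Bigr),\qquad e<\min(\theta,\theta').
\end{equation}
We then choose $Z_f<\rho$ strictly larger than $Z_h$, $\frac e{s+1}$ and $\frac2{4s+d}$. In the uniform model we only require $e<\min(\frac{1+\rho}2,\theta)=\theta_{\mathrm u}$, and we take $Z_f=Z_h$. Put $D_h=n^{Z_h}$ and $D_f=n^{Z_f}$. Fix an integer $K\ge3$ with $K\min(\rho-Z_f,sz_f)>1$.

Finally, $\eps>0$ is a small number, chosen in terms of these exponents and of $K$. We write $A\lap B$ if $A\lesssim n^{C\eps}B$ with $C$ independent of $\eps$. Frequencies such as $D_h$ are rounded down to powers of two, which changes powers of $n$ by constant factors only. We always assume that $n$ is large.

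\subsection{Preliminary estimators}
The following lemma is proved in Appendix~\ref{app:kernels}.

\begin{lemma}\label{lem:kernels}
On $E=\Sigma$ and on $E=\R^d$ there are operators $\pi_D$ with smooth kernels such that the following holds for large $D$, integers $j\ge0$, and $0<\sigma,\sigma'\le s+1$.
\begin{enumerate}[label=\emph{(K\arabic*)}]
\item $|\nabla_y^j\pi_D(y,y')|\lesssim D^{\dim E+j}\,\ones\{|y-y'|\le C/D\}$.
\item If $\|g\|_{C^\sigma}\le1$, then $\|\pi_Dg\|_{C^{\sigma+j}}\lesssim D^j$, $\|g-\pi_Dg\|_\infty\lesssim D^{-\sigma}$, and $\|\nabla^j(\pi_D-\pi_{D/2})g\|_\infty\lesssim D^{j-\sigma}$.
\item $|\int\phi\,(g-\pi_Dg)|\lesssim D^{-\sigma-\sigma'}\|g\|_{C^\sigma}\|\phi\|_{B^{\sigma'}_{1,\infty}}$, the last norm being a Besov norm.
\item For $E=\R^d$ and every $\Omega$ in the local model, $\pi_D(y,\cdot)$ is supported in $\Omega$ whenever $\operatorname{dist}(y,\Omega)\le c/D$.
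\end{enumerate}
\end{lemma}

For $v$ on $\Sigma$ and $w$ on $\R^d$, set
\[
\|v\|_{D,p}=\|v\|_p+D^{-1}\|\nabla v\|_p,\qquad \|w\|_{D,p}=\sum_{j\le K+2}D^{-j}\|\nabla^jw\|_p,
\]
and omit $p$ when $p=\infty$. Unless stated otherwise, the norms of $w$ are taken over the $c/D_f$-neighborhood of $\Omega$. Let $r_0=n^{-z_h}\log n$ and $\delta=r_0^\gamma$. Note that $\delta D_f\to0$.

\begin{lemma}\label{lem:pilot}
From $\lceil n/\log n\rceil$ observations one can construct $h_*$ and a smooth $\hat f$ such that, with probability $1-O(1/n)$, the function $u=h-h_*$ satisfies
\[
\delta\le u\lesssim\delta,\qquad \|u\|_{C^\gamma}\lesssim1,\qquad \|\nabla u\|_\infty\lesssim\delta/r_0,
\]
and $\|\hat f-\pi_Df\|_D\lap n^{-sz_f}$ for $D=n^{z_f}$. In the uniform model, one can take $\hat f$ constant with $|\hat f-f|\lap n^{-1/2}$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by $O(r_0^{-m})$ balls of radius $r_0$. Choose $\tilde h$ obeying the bounds of the local model such that $\Omega_{\tilde h}$ contains the observations and such that, over each ball, some observation $(x,t)$ has $t>\tilde h(x)-\delta$. The true $h$ qualifies, except with probability $O(r_0^{-m}\exp(-c\log^2n))$.

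Each ball then contains a point where $\tilde h-h<\delta$ and a point where $h-\tilde h<\delta$. It therefore contains a point where $|\tilde h-h|\le\delta$. On a ball of radius $C_0r_0$, the function $\tilde h-h$ is within $O(\delta)$ of its Taylor polynomial in a chart. If $C_0$ is large, Markov's inequality for polynomials bounds this polynomial by twice its maximum over the points just found. Thus $\|\tilde h-h\|_\infty\le C\delta$. Put $h_*=\tilde h-(C+1)\delta$. The gradient bound follows by interpolation.

Let $\hat f$ be $\pi_D$ applied to the empirical measure. Its mean is $\pi_Df$ by (K4), and the bound follows from (K1), Bernstein's inequality and a union bound over a fine grid. In the uniform model, use the proportion of points in a fixed ball contained in all the domains, divided by the volume of that ball.
\end{proof}

From now on we condition on these observations and assume that the event of Lemma~\ref{lem:pilot} holds. Let $P_n$ be the empirical measure of the remaining observations, and let $\Omega_*=\Omega_{h_*}$. In the collar we use the coordinates $(x,\tau)$, with $\tau=t-h_*(x)$.

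The height $u$ is not a linear functional of $P$, but the mass
\[
v(x)=\int_0^{u(x)}f(x,\tau)\dd\tau
\]
is. Let $Q_n$ be the empirical average of the measures $\ones\{\tau_i>0\}J(X_i)^{-1}\mathrm{Dirac}(x_i)$, where $X_i=(x_i,\tau_i)$ and points outside the collar contribute zero. Then $\E Q_n=v\dd x$ and
\begin{equation}\label{eq:var}
\operatorname{Var}\int g\dd Q_n\lesssim\frac\delta n\|g\|_2^2,\qquad \operatorname{Var}\int g\dd P_n\lesssim\frac1n\|g\|_{L^2(\Omega)}^2 .
\end{equation}
We will estimate functionals of
\[
v_\star=\pi_{D_h}\pi_{D_h}v\quad\text{and}\quad w_\star=f_\star-\hat f,\qquad\text{where } f_\star=\pi_{D_f}f .
\]
In the uniform model $f_\star=f$, and we set $w_\star=0$ instead. All the error terms containing $D_f^{-s}$ below are then absent.

Call a function on $\Sigma\times[-C\delta,C\delta]$ \emph{tame} if, in charts, it is bounded in $C^\gamma$ as a function of $(x/r_0,\tau/\delta)$. By interpolation, $g$ is tame if $\|g\|_\infty\lesssim1$ and $\|g\|_{C^\gamma}\lesssim1/\delta$. The converse holds for functions of $x$ alone. Thus $u/\delta$ is tame. So is $f_\star$, since $\|f_\star\|_{C^{s+1}}\lesssim D_f$. The chain rule in the rescaled variables gives
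\begin{equation}\label{eq:tame}
\Bigl\|x\mapsto\int_\kappa^{u(x)}g(x,\tau)\dd\tau\Bigr\|_{C^\gamma}\lesssim1\qquad\text{for $g$ tame and }0\le\kappa\le\delta .
\end{equation}
In particular, $\bar v=\int_0^uf_\star\dd\tau$ satisfies
\begin{equation}\label{eq:vbar}
\|\bar v\|_{C^\gamma}\lesssim1,\qquad \|v-\bar v\|_\infty\lesssim\delta D_f^{-s}\le D_f^{-s-1}\le D_h^{-\gamma}.
\end{equation}
By (K1) and (K2), the function $v_\star/\delta$ is tame as well.

\subsection{Regular functionals}
Let $T(\cdot,\cdot)$ be a matrix-valued function of a function on $\Sigma$ and a function on $\R^d$, which may depend on $h_*$ and $\hat f$. We assume that it is smooth on finite-dimensional spaces of smooth functions, near the segment from $0$ to $(v_\star,w_\star)$. Write $T^{(k)}$ for its $k$th differential at the origin. Directions $v_i$ on $\Sigma$ are called \emph{boundary} directions, and directions $w_i$ on $\R^d$ are called \emph{bulk} directions.

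\begin{definition}[Regular functional]\label{def:regular}
We say that $T$ is regular if the following conditions hold for differentials of order at most $K$. In (T2) and (T3), the norms of the $w_i$ are taken over $\Omega_*$.
\begin{enumerate}[label=(T\arabic*)]
\item $\bigl|\frac{\mathrm d^K}{\mathrm d\sigma^K}T(\sigma v_\star,\sigma w_\star)\bigr|\lesssim(D_f\|v_\star\|_{D_f}+\|w_\star\|_{D_f})^K$ for $0\le\sigma\le1$.
\item $|T^{(a)}[w_1,\dots,w_a]|\lesssim\|w_1\|_2\prod_{i\ge2}\|w_i\|_\infty$ and $|T^{(2)}[w_1,w_2]|\lesssim\|w_1\|_2\|w_2\|_2$.
\item For $b\ge1$ and $n^{z_h}\le D\le D_f$,
\[
|T^{(a+b)}[w_1,\dots,w_a,v_1,\dots,v_b]|\lap D^{b-1}\prod_i\|w_i\|_D\prod_i\|v_i\|_D .
\]
Moreover, one may either replace one factor $\|v_i\|_D$ by $\|v_i\|_{D,2}$, or replace one factor $\|w_i\|_D$ by $D^{1/2}\|w_i\|_{D,2}$.
\item The kernel $G(x,x')=T^{(2)}[\pi_{D_h}(\cdot,x),\pi_{D_h}(\cdot,x')]$ on $\Sigma^2$ satisfies $|G(x,x')|\lap(D_h^{-1}+|x-x'|)^{-d}$.
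\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:functional}
If $\eps$ is small enough and $T$ is regular, there is an estimator $\hat T$ such that
\[
\hat T-T(v_\star,w_\star)=T^{(1)}[\pi_{D_f}(P_n-P)]+\mathcal R,\qquad \E|\mathcal R|\lesssim n^{-\frac{4s}{4s+d}}+o(n^{-e}).
\]
The first term is centered, with variance $O(1/n)$. In the uniform model, the total expected error is $o(n^{-e})$. All bounds are uniform over the local model.
\end{theorem}

The rest of this section proves the theorem. We use dyadic frequencies $R\in[n^{z_f},D_f]$ in the bulk and $R\in[n^{z_h},D_h]$ on $\Sigma$. Let $\tpi_R=\pi_R$ at the lowest frequency, and $\tpi_R=\pi_R-\pi_{R/2}$ otherwise. Then $v_\star=\sum_Rv_R$ and $w_\star=\sum_Rw_R$. Here $v_R=\pi_{D_h}\tpi_Rv$ and $w_R=\tpi_Rf$, except that $\hat f$ is subtracted from the lowest $w_R$. Lemmas~\ref{lem:kernels} and~\ref{lem:pilot} and \eqref{eq:vbar} give
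\begin{equation}\label{eq:signal}
\|v_R\|_R\lap R^{-\gamma},\qquad\|w_R\|_R\lap R^{-s}.
\end{equation}
By (T1) and the choice of $K$, the Taylor polynomial of degree $K-1$ approximates $T(v_\star,w_\star)$ within $O(1/n)$. Its constant term is known, and we estimate the other terms in turn. For this purpose we split the sample into $K$ subsamples of comparable sizes, with measures $P_n^{i}$ and $Q_n^{i}$.

\subsection{Estimation of the linear and quadratic bulk terms}
We estimate $T^{(1)}[w_\star]$ by $T^{(1)}[\pi_{D_f}P_n-\hat f]$. This is unbiased by (K4), and has variance $O(1/n)$ by (T2) and \eqref{eq:var}.

Let $R=n^{2/(4s+d)}$ and $w'=\pi_Rf-\hat f$. By (T2),
\[
T^{(2)}[w_\star,w_\star]-T^{(2)}[w',2w_\star-w']=T^{(2)}[w_\star-w',w_\star-w']=O(R^{-2s}).
\]
We estimate $T^{(2)}[w',2w_\star-w']$ without bias, replacing $f$ by $P_n^1$ in the first argument and by $P_n^2$ in the second. By (T2) and \eqref{eq:var}, the variance is at most a constant times
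\[
n^{-1}\bigl(\|w_\star\|_2^2+\|w'\|_2^2+\E\|\pi_R(P_n^1-P)\|_2^2\bigr)\lesssim o(n^{-1})+R^dn^{-2}.
\]
The error is thus $O(n^{-4s/(4s+d)})+o(n^{-1/2})$.

\subsection{Estimation of the quadratic boundary term}
We have
\[
T^{(2)}[v_\star,v_\star]=\sum_{R,R'}\iint G(x,x')\,\tpi_Rv(x)\,\tpi_{R'}v(x')\dd x\dd x'.
\]
By symmetry it suffices to estimate a term with $R'\le R$. For a large constant $C_1$, put
\[
\kappa(x,x')=C_1\frac\delta{r_0}\Bigl(|x-x'|+\frac1{R'}\Bigr)
\]
if $R'>n^{Z_h-\iota}$ and this number is at most $\delta$. Put $\kappa(x,x')=\infty$ otherwise. For $\tau,\tau'>0$, define
\[
H(\xi,\tau,\xi',\tau')=\iint G(x,x')\,\tpi_R(x,\xi)\,\tpi_{R'}(x',\xi')\,\ones\{|\tau-\tau'|\le\kappa(x,x')\}\dd x\dd x',
\]
and let $H=0$ elsewhere. The estimator is the integral of $H/(J\otimes J)$ against $P_n^1\otimes P_n^2$.

\medskip\noindent\textbf{Variance.}
As $\dim\Sigma=d-1$, condition (T4) gives
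\begin{equation}\label{eq:schur}
\int|G(x,x')|(1+D_h|x-x'|)^{1/2}\dd x'\lap D_h .
\end{equation}
Only heights $\tau,\tau'\lesssim\delta$ occur. The integral of $|H|$ in one variable against $P$ is therefore $\lap\delta D_h$. Hoeffding's decomposition shows that the variance is
\[
\lap n^{-1}\delta^3D_h^2+n^{-2}\|H\|_2^2 .
\]
We use the $L^2$-boundedness of $\tpi_R$ in the variable $\xi$, and then Minkowski's inequality in $x'$, to get
\[
\|H\|_2\lesssim R'^{\,m/2}\sup_x\int|G(x,x')|\bigl(\delta\min(\kappa(x,x'),\delta)\bigr)^{1/2}\dd x'.
\]
If $R'>n^{Z_h-\iota}$, then \eqref{eq:schur} yields $\|H\|_2^2\lap\delta^2r_0^{-1}D_h^2R'^{\,m-1}\le\delta^2r_0^{-1}D_h^d$. Otherwise $\|H\|_2^2\lap\delta^2D_h^2n^{m(Z_h-\iota)}$. This is the same bound, because $2Z_h+m(Z_h-\iota)=dZ_h+z_h$. Also $n^{-1}\delta^3D_h^2\lap n^{-2}\delta^2D_h^2n^{mz_h}$, and $z_h\le Z_h-\iota$. By \eqref{eq:id}, the variance is $\lap n^{-2\theta}$.

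\medskip\noindent\textbf{Bias.}
Fix $x,x'$ with $\kappa=\kappa(x,x')<\infty$. For $\xi,\xi'$ in the supports of the two kernels, Lemma~\ref{lem:pilot} gives $|u(\xi)-u(\xi')|\le\kappa$. Hence $\tau<u(\xi)$ and $\tau'<\tau-\kappa$ together \emph{imply} $\tau'<u(\xi')$. The discarded pairs with $\tau>\tau'+\kappa$ would therefore have contributed
\begin{equation}\label{eq:missing}
\tpi_R\Bigl[\xi\mapsto\int_\kappa^{u(\xi)}f(\xi,\tau)S(\tau-\kappa)\dd\tau\Bigr](x),\qquad S(\tau)=\int_0^\tau\tpi_{R'}[f(\cdot,\tau')](x')\dd\tau' .
\end{equation}
Replace $f$ by $f_\star$ in both places, at a cost $O(\delta^2D_f^{-s})$. Neither $R$ nor $R'$ is the lowest frequency. By (K2), we have $\|\partial_\tau^jf_\star(\cdot,\tau)\|_{C^{\gamma-1}}\lesssim\delta^{-j}$ for every $j$, so that $S/(\delta R'^{\,1-\gamma})$ is tame. By \eqref{eq:tame} and (K2), the quantity \eqref{eq:missing} is then $O(\delta R'^{\,1-\gamma}R^{-\gamma})$. The pairs with $\tau'>\tau+\kappa$ are handled in the same way.

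Integrating against $|G|$, we find that the bias is
\[
\lap D_h\delta\,n^{-(2\gamma-1)(Z_h-\iota)}+D_h\delta^2D_f^{-s}\lap n^{-\theta}+D_f^{-s-1},
\]
where we used the last relation in \eqref{eq:id}. There are $O(\log^2n)$ terms, so their total error is $o(n^{-e})$.

\subsection{Estimation of the remaining terms}
Expand the remaining terms into \emph{blocks} $T^{(k)}[g_1,\dots,g_k]$, where each $g_i$ is some $w_R$ or $v_R$. Writing $R=n^{z_i}$, we call $z_i$ the level of slot $i$, and we put $z=\max_iz_i$. The blocks made of one bulk slot, of two bulk slots, or of two boundary slots have been treated above and are excluded. Define
\[
(\omega_i,\nu_i)=\begin{cases}(sz_i,\ dz_i-1)&\text{for a bulk slot,}\\ (\gamma z_i-z,\ 2z+mz_i-1-\rho)&\text{for a boundary slot.}\end{cases}
\]
The \emph{weights} $\omega_i$ are positive, because $z<\rho$. By (T2), (T3) and \eqref{eq:signal}, the block is $\lap n^{-B}$, where
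\[
B=\sum_i\omega_i+z',\qquad z'=z\,\ones\{\text{the block has a boundary slot}\}.
\]

To estimate a block, we replace $f$ or $v$ in slot $i$ by $P_n^i$ or $Q_n^i$. The error is a sum over the nonempty sets $\cN$ of slots. In the term indexed by $\cN$, the slots in $\cN$ carry the centered noise and the other slots carry $g_i$. We claim that, for every $i\in\cN$, this term has mean square $\lap n^{V(\cN,i)}$, where
\begin{equation}\label{eq:V}
V(\cN,i)=\sum_{j\in\cN\setminus\{i\}}\nu_j-2\sum_{j\notin\cN}\omega_j-\begin{cases}1+z'&\text{if $i$ is a bulk slot,}\\1+\rho&\text{if $i$ is a boundary slot.}\end{cases}
\end{equation}

Indeed, let $M$ be an entry of the multilinear form in the noisy slots. Let $\Pi_j$ be the operator $\tpi_R$ or $\pi_{D_h}\tpi_R$ of slot $j$. Applying \eqref{eq:var} once per slot bounds the mean square by a product of factors $1/n$ or $\delta/n$, times
\[
\int\bigl|M[(\Pi_j(\cdot,y_j))_{j\in\cN}]\bigr|^2\prod_j\mathrm dy_j=\E\sup_{\|g\|_2\le1}\bigl|M[\Pi_ig,(\Pi_jW_j)_{j\ne i}]\bigr|^2 ,
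\]
where the $W_j$ are independent Gaussian white noises. Let $D=n^z$. By (K1) and (K2), we have $\|\Pi_ig\|_{D,2}\lesssim\|g\|_2$. The same kernel bounds, Gaussian moments, and the Sobolev embedding on balls of radius $n^{-z_j}$ give $\E\|\Pi_jW_j\|_D^2\lap n^{z_j\dim E}$. The claim now follows from (T2) and (T3).

\begin{lemma}\label{lem:LP}
For every block considered here with $B\le e$, and every $\cN\ne\emptyset$, we have $\min_{i\in\cN}V(\cN,i)<-2e$.
\end{lemma}

This is a statement about real levels in $[z_f,Z_f]$ and $[z_h,Z_h]$. It is proved in Appendix~\ref{app:LP}. By compactness, there is $\eta_0>0$, independent of $\eps$, such that $B\le e+\eta_0$ implies $\min_iV(\cN,i)\le-2e-\eta_0$ for all blocks of order less than $K$. We estimate the blocks with $B\le e+\eta_0$ and drop the others. There are $O(\log^Kn)$ blocks, so the total error is $o(n^{-e})$ if $\eps$ is small. This proves Theorem~\ref{thm:functional}.\qed

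\section{Spectral estimation on an unknown domain}\label{sec:spectral}

\subsection{Spectral theory of weighted Laplace operators}
Let $c=(A,\mu)$ be bounded coefficients on $O$, with $A$ symmetric and with $A$ and $\mu$ uniformly positive. Denote by $\lambda_j(c)$ the eigenvalues of $-\dv(A\nabla\varphi)=\lambda\mu\varphi$. We write $W^{1,q}$ for $W^{1,q}(O)$ or $W_0^{1,q}(O)$, according to the boundary condition, and $W^{-1,q}$ for the dual of $W^{1,q'}$. Divergences are understood weakly. We use the following classical facts.

\begin{enumerate}[label=(E\arabic*)]
\item If $A$ is Lipschitz, then $1-\dv A\nabla:W^{1,q}\to W^{-1,q}$ is an isomorphism for $1<q<\infty$ \cite{AQ}.
\item Let $A$ be Lipschitz, let $M$ be a bounded matrix function, and let $r\lesssim1$. If $-\dv(A\nabla\phi)=\phi M+g$ in $O\cap B_r$, with the boundary condition on $\Sigma\cap B_r$, then
\[
\sup_{O\cap B_{r/2}}(|\phi|+r|\nabla\phi|)\lesssim r^{-d}\|\phi\|_{L^1(O\cap B_r)}+r^2\|g\|_\infty .
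\]
The rescaled $C^{1,1/2}$-norm obeys the same bound \cite{GT,Lie}.
\item If $h$ is bounded in $C^\gamma$ and $\log f$ is bounded in $C^{\gamma-1}$, then normalized eigenfunctions for $\lambda_\ell$ are bounded in $C^{\gamma-\eps}(\overline{\Omega_h})$ \cite{GT,Lie}.
\item Along a smooth path of such $h$ or $f$, the eigenvalue $\lambda_\ell$ is Lipschitz. At almost every time there is a normalized eigenfunction $\varphi$ such that, with $\Upsilon=|\nabla\varphi|^2-\lambda_\ell\varphi^2$,
\[
\dot\lambda_\ell=\alpha\int_{\Omega_h}f^{\alpha-1}\Upsilon\dot f\ \pm\int_\Sigma(Jf^\alpha\Upsilon)|_{t=h(x)}\,\dot h(x)\dd x .
\]
The sign is $+$ for the Neumann condition and $-$ for the Dirichlet condition. This is Hadamard's formula; see \cite{Hen,Kato}.
\end{enumerate}

\subsection{Perturbation theory without a spectral gap}
Individual eigenvalues are not smooth where they cross. We estimate instead a matrix whose eigenvalues are $\lambda_1,\dots,\lambda_N$.

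Fix Lipschitz coefficients $c_0$ and an integer $N\ge\ell$ with $\lambda_N(c_0)<\lambda_{N+1}(c_0)$. Choose $\zeta_1,\dots,\zeta_N\in C_c^\infty(O)$ biorthogonal to an orthonormal family of first $N$ eigenfunctions of $c_0$. For $c$ near $c_0$, let $\Phi$ be the basis of the span of the first $N$ eigenfunctions of $c$ that is dual to $\zeta$. Let $\Lambda(c)$ be the matrix of the operator in this basis. With row vectors,
\begin{equation}\label{eq:system}
-\dv(A\nabla\Phi)=\mu\Phi\Lambda,\qquad\int\zeta^\top\Phi=I_N .
\end{equation}

\begin{proposition}\label{prop:pert}
There is an $L^\infty$-ball $\mathcal B$ around $c_0$ on which $\Lambda$ is well defined and smooth, and on which the following holds.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The matrix $\Lambda(c)$ is diagonalized by a matrix with condition number at most $2$.
\item If $k\le K$, $1/p_i\in\{0,\frac12-\eps,\frac12,1-\eps\}$ and $\sum_i1/p_i\le1-\eps$, then
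$|\Lambda_c^{(k)}[c_1,\dots,c_k]|\lesssim\prod_i\|c_i\|_{p_i}$.
\item Suppose that $c$ is bounded in Lipschitz norm. Then $|\Lambda_c^{(1)}[c_1]|\lesssim\|c_1\|_1$ and $|\Lambda_c^{(2)}[c_1,c_2]|\lesssim\|c_1\|_2\|c_2\|_2$. If moreover $|c_i|\lesssim D^d\ones_{B(x_i,C/D)}$ for $i=1,2$, then
\[
|\Lambda_c^{(2)}[c_1,c_2]|\lesssim D^{d\eps}(D^{-1}+|x_1-x_2|)^{-d}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The linearization of \eqref{eq:system} is
\[
\mathcal L_c(\dot\Phi,\dot\Lambda)=\Bigl(-\dv(A\nabla\dot\Phi)-\mu\dot\Phi\Lambda-\mu\Phi\dot\Lambda,\ \int\zeta^\top\dot\Phi\Bigr).
\]
By (E1), $\mathcal L_{c_0}$ is Fredholm of index zero from $(W^{1,q})^N\times\R^{N\times N}$ to $(W^{-1,q})^N\times\R^{N\times N}$. Suppose that $(\dot\Phi,\dot\Lambda)$ is in its kernel. Bootstrapping (E1) gives $\dot\Phi\in H^1$. Testing against the eigenfunctions of index larger than $N$ shows that $\dot\Phi$ lies in the span of $\Phi$. Hence $\dot\Phi=0$, and then $\dot\Lambda=0$. So $\mathcal L_{c_0}$ is invertible.

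The implicit function theorem in $W^{1,2/\eps}$ now gives a smooth solution of \eqref{eq:system} near $c_0$. On a small ball, $\mathcal L_c$ is uniformly invertible for the finitely many exponents $q\le2/\eps$ used below. The Gram matrix $M=\int\mu\Phi^\top\Phi$ is close to $I_N$, and $M\Lambda$ is symmetric. Thus $M^{1/2}\Lambda M^{-1/2}$ is symmetric, which gives (i). By the min-max principle and the gap at $N$, the eigenvalues of $\Lambda(c)$ are indeed $\lambda_1(c),\dots,\lambda_N(c)$.

For $I\subset\{1,\dots,k\}$, let $\Phi_I$ and $\Lambda_I$ be the derivatives in the directions $c_i=(A_i,\mu_i)$, $i\in I$. For $I\ne\emptyset$,
\begin{equation}\label{eq:rec}
\mathcal L_c(\Phi_I,\Lambda_I)=\Bigl(\sum_{i\in I}\dv(A_i\nabla\Phi_{I\setminus\{i\}})+\sum_{\{i\}\sqcup I'\sqcup I''=I}\mu_i\Phi_{I'}\Lambda_{I''}+\sum_{\substack{I'\sqcup I''=I\\I',I''\ne\emptyset}}\mu\Phi_{I'}\Lambda_{I''},\ 0\Bigr).
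\end{equation}
Induction and Hölder's inequality give $\|\Phi_I\|_{W^{1,q}}+|\Lambda_I|\lesssim\prod_{i\in I}\|c_i\|_{p_i}$ for $1/q=\eps/2+\sum_{i\in I}1/p_i$. This proves (ii).

Now let $c$ be Lipschitz. By (E2), $\Phi$ is Lipschitz. Hence $\|\Phi_{\{i\}}\|_{W^{1,q}}\lesssim\|c_i\|_q$ for $q=2$ and for $1/q=1-\eps$. Each entry of $\Lambda_I$ is obtained by pairing the right-hand side of \eqref{eq:rec} with the solution $\Phi^*$ of an adjoint system. This system says that $-\dv(A\nabla\Phi^*)-\mu\Phi^*\Lambda^\top$ is a bounded combination of the $\zeta_j$, so $\Phi^*$ is Lipschitz too. It follows that $|\Lambda_{\{1\}}|\lesssim\|c_1\|_1$ and
\[
|\Lambda_{\{1,2\}}|\lesssim\sum_{\{i,j\}=\{1,2\}}\Bigl(\int|c_i|(|\Phi_{\{j\}}|+|\nabla\Phi_{\{j\}}|)+\|c_i\|_1\bigl(\|c_j\|_1+\|\Phi_{\{j\}}\|_1\bigr)\Bigr).
\]
This gives the $L^2$ bound, and also the last claim when $|x_1-x_2|\lesssim1/D$.

Otherwise let $r=|x_1-x_2|/2$. In $B(x_i,r)$, the function $\Phi_{\{j\}}$ satisfies the equation of (E2) with $g=\mu\Phi\Lambda_{\{j\}}=O(1)$. The Hölder and Sobolev inequalities give
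\[
\|\Phi_{\{j\}}\|_{L^1(B(x_i,r))}\lesssim r\|\Phi_{\{j\}}\|_{W^{1,1}}\lesssim rD^{d\eps}.
\]
So $|\Phi_{\{j\}}|+|\nabla\Phi_{\{j\}}|\lesssim r^{-d}D^{d\eps}$ on the support of $c_i$. Since $\|c_i\|_1\lesssim1$, this finishes the proof.
\end{proof}

\subsection{Reduction to a local model}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-3/4]$, $\chi=1$ on $[-1/4,\infty)$, and $|\chi'|\le4$. The map $\Psi_h(x,t)=(x,t+\chi(t)h(x))$, extended by the identity, sends $O$ onto $\Omega_h$. Pulling back by a diffeomorphism $\Psi$ turns $-\Delta_f$ into the operator with coefficients
\begin{equation}\label{eq:pull}
\mu=(f\circ\Psi)^\alpha\det\mathrm d\Psi,\qquad A=\mu\,(\mathrm d\Psi)^{-1}(\mathrm d\Psi)^{-\top}.
\end{equation}
For $\Psi=\Psi_h$ we denote them by $c(h,f)$. They are Lipschitz, since $\gamma\ge2$.

Fix $P_0$ in the model. Mollify its defining function to obtain $O$, and define the collar by the flow of a smooth vector field transversal to its boundary. Its domain is then $\Omega_{h_0}$ with $\|h_0\|_\infty<1/8$. Let $\mathcal B$ be the ball of Proposition~\ref{prop:pert} around $c_0=c(h_0,f_0)$.

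By the Arzelà--Ascoli theorem, every sequence in the model has a subsequence along which $F$ and $f$ converge locally in $C^1$. The model is therefore weakly compact. If $P_j\to P_0$ weakly, every such limit describes $P_0$. The implicit function theorem then shows that, for large $j$, the domain of $P_j$ is $\Omega_{h_j}$, with $h_j$ bounded in $C^\gamma$. Moreover $h_j\to h_0$ in $C^1$ and $c(h_j,f_j)\to c_0$ uniformly. Hence some weak neighborhood of $P_0$ is a local model whose coefficients lie in the ball concentric with $\mathcal B$ and of half its radius.

Finitely many of these neighborhoods cover the model. With probability $1-O(1/n)$, the empirical measure of the preliminary sample is within any fixed bounded-Lipschitz distance of $P$. By the Lebesgue number lemma, it selects a neighborhood containing $P$. We may therefore work in one such local model.

\subsection{Regularity of the spectral functional}
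For functions $v'$ on $\Sigma$ and $w$ on $\R^d$, let $g=\hat f+w$, and define $U=U(v',w)$ by
\[
\int_0^{U(x)}g(x,\tau)\dd\tau=v'(x).
\]
For $n^{z_h}\le D\le D_f$, pull back $(\Omega_{h_*+U},g)$ by the map
\[
(x,t)\mapsto\bigl(x,\ t+\chi(t)h_*(x)+\chi(Dt)U(x)\bigr).
\]
Let $c$ be the resulting coefficients, and put $T(v',w)=\Lambda(c)$. This is defined when $D\|v'\|_D+\|w\|_D$ is small.

The matrix $T$ does not depend on $D$. Indeed, two such pull-backs agree on the supports of the $\zeta_j$, so they select the same basis of the same eigenspace on $\Omega_{h_*+U}$. We are thus free to choose $D$ separately in each estimate.

\begin{proposition}\label{prop:regular}
The functional $T$ is regular.
\end{proposition}

\begin{proof}
Put $\tilde U=DU$ and $\tilde g(x,\sigma)=g(x,\sigma/D)$. Then
\[
\int_0^{\tilde U}\tilde g\dd\sigma=Dv',\qquad \tilde g(x,\tilde U)\,D^{-1}\nabla\tilde U=\nabla v'-\int_0^{\tilde U}D^{-1}\nabla_x\tilde g\dd\sigma .
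\]
Let $\mathcal S=\{-1/D\le t\le0\}$. By \eqref{eq:pull}, in $\mathcal S$ the coefficient $c(x,t)$ is a smooth function of
\[
\tilde U(x),\qquad D^{-1}\nabla\tilde U(x),\qquad \tilde g\bigl(x,Dt+\chi(Dt)\tilde U(x)\bigr),
\]
with derivatives bounded uniformly in $D$. Outside $\mathcal S$, it is a fixed bounded multiple of $(g\circ\Psi_{h_*})^\alpha$.

The function $g$ is bounded below and $\|g\|_D\lesssim1$. This holds at the origin for every $D$, and on the segment of (T1) for $D=D_f$. By the chain rule, the derivative $c_I$ of $c$ in a set $I$ of directions satisfies
\[
\|c_I\|_\infty\lesssim\prod_{w_i\in I}\|w_i\|_D\prod_{v_i\in I}D\|v_i\|_D .
\]
The differentials of $T$ are sums of terms $\Lambda_c^{(j)}[c_{I_1},\dots,c_{I_j}]$, indexed by the partitions of the set of directions. So (T1) follows from Proposition~\ref{prop:pert}(ii).

At the origin $\tilde U=0$, and $c_I$ is a sum of products with bounded coefficients and one factor for each direction. The factor of $v_i$ is $Dv_i(x)$ or $\nabla v_i(x)$. The factor of $w_i$ is $D^{-j}\nabla^jw_i$ with $j\le K+1$. It is evaluated at $\Psi_{h_*}(x,t)$ or, inside $\mathcal S$ only, at $\Psi_{h_*}(x,0)$. The trace inequality
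\[
D^{-1/2}\|\phi\|_{L^2(\partial\Omega_*)}\lesssim\|\phi\|_{L^2(\Omega_*)}+D^{-1}\|\nabla\phi\|_{L^2(\Omega_*)}
\]
shows that this factor has $L^2(O)$-norm $\lesssim\|w_i\|_{D,2}$.

If $I$ contains no boundary direction, then $|c_I|\lesssim\prod_I|w_i\circ\Psi_{h_*}|$. The base point $c(h_*,\hat f)$ is bounded in Lipschitz norm. So (T2) follows from parts (ii) and (iii) of Proposition~\ref{prop:pert}.

If $I$ contains a boundary direction, then $c_I$ is supported in $\mathcal S$, which has volume $O(1/D)$. Measure the factor $c_I$ containing $v_i$ in $L^{1/(1-\eps)}$, and the other factors in $L^\infty$. This gains $D^{-1+\eps}$, and proves (T3) and its version with $\|v_i\|_{D,2}$.

Consider the version with $\|w_i\|_{D,2}$. If $w_i$ belongs to a set $I$ that contains a boundary direction, use $\|c_I\|_{1/(1-\eps)}\lesssim D^{-1/2+\eps}\|c_I\|_2$. Otherwise, measure its factor in $L^2$, and one factor containing a boundary direction in $L^p$ with $1/p=\frac12-\eps$. Both cases gain $D^{-1/2+\eps}$, as required.

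For (T4), take $D=D_h$. The derivative of $c$ in the direction $\pi_D(\cdot,x)$ is $O(D^d\ones_{B(x,C/D)})$. The mixed second derivative has $L^1$-norm $O(D^d)$, and vanishes unless $|x-x'|\lesssim1/D$. Proposition~\ref{prop:pert}(iii) concludes the proof.
\end{proof}

\subsection{Upper bounds for the estimation of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
When $\gamma=s+1$, both $\theta$ and $\theta'$ exceed $\frac{4s}{4s+d}$. By inclusion of the models, we may therefore assume that $\gamma\le s+1$. Let $e$ satisfy \eqref{eq:e}. We first show that the $\ell$th eigenvalue of $T(v_\star,w_\star)$ is $\lambda_\ell+o(n^{-e})$.

Move from $f$ to $f_\star$ along a segment, keeping $\Omega$ fixed. The weight in the first integral of (E4) is bounded in $C^{1-\eps}(\overline\Omega)$ by (E3). Its extension by zero is thus bounded in $B^{1-\eps}_{1,\infty}$. By (K3), the eigenvalue changes by $\lap D_f^{-s-1}$.

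Next, $U(\bar v,w_\star)=u$. Move from $\bar v$ to $v_\star$ along a segment. By the implicit function theorem in the rescaled variables, $U/\delta$ remains tame, so the boundary remains bounded in $C^\gamma$. Its velocity is $(v_\star-\bar v)/f_\star(x,U)$. By (E3) and (E4), the derivative of the eigenvalue is $\int\phi\,(v_\star-\bar v)$, with $\phi$ bounded in $C^{\gamma-1-\eps}(\Sigma)$. Now
\[
v_\star-\bar v=\pi_{D_h}^2(v-\bar v)-(1-\pi_{D_h})(\bar v+\pi_{D_h}\bar v).
\]
By \eqref{eq:vbar} and (K3), the eigenvalue changes by $\lap D_f^{-s-1}+D_h^{1-2\gamma}=o(n^{-e})$.

Let $\hat T$ be given by Theorem~\ref{thm:functional}. Define $\hat\lambda_\ell$ as the $\ell$th smallest real part of an eigenvalue of $\hat T$, clipped to a bounded interval containing all possible values of $\lambda_\ell$. We use the matching form of the Bauer--Fike theorem \cite[Section IV.3]{SS}: if $\Lambda$ is diagonalized by a matrix with condition number $\varkappa$, the eigenvalues of $\Lambda$ and $\Lambda'$ can be paired within $(2N-1)\varkappa\|\Lambda-\Lambda'\|$. Sorting real parts does not increase this distance. By Proposition~\ref{prop:pert}(i), the conditional risk is $O(n^{-e})$. The exceptional event contributes $O(1/n)$. With Remark~\ref{rem:corner}, this proves the risk bound.

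Suppose now that $s>d/4$ and $\theta>1/2$. We may take $e=1/2$, and then $\E|\mathcal R|=o(n^{-1/2})$. A simple eigenvalue is a smooth function of the matrix, and $T(v_\star,w_\star)-T(0,0)\to0$. The delta method and (E4) give
\[
\hat\lambda_\ell-\lambda_\ell=\int\pi_{D_f}^*(\ones_{\Omega_*}\psi_n)\dd(P_n-P)+o_{\mathbf P}(n^{-1/2}),
\]
where $\psi_n$ is the function in \eqref{eq:eff} for $(\Omega_*,\hat f)$. The pulled-back eigenfunctions converge in $C^1$ up to sign, by (E2), compactness and simplicity. Hence $\ones_{\Omega_*}\psi_n\to\ones_\Omega\psi$ in $L^2$. The adjoints $\pi_D^*$ are uniformly bounded on $L^2$ and converge strongly to the identity. By \eqref{eq:var}, we may therefore replace the integrand by $\psi$. Since $\int\psi\dd P=0$ and the preliminary sample has size $o(n)$, we obtain \eqref{eq:eff}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
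The same argument applies with any $e<\theta_{\mathrm u}$, with one change. We now have $U(\bar v,0)=uf/\hat f$ instead of $u$. By (E4), this moves the eigenvalue by $\lap\delta n^{-1/2}=o(n^{-e})$.
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

Take a box whose inverse squared side lengths are linearly independent over $\mathbb Q$. Its eigenvalues are simple, and its eigenfunctions are products of sines or of cosines. The $\ell$th eigenfunction satisfies
\begin{equation}\label{eq:nondeg}
\nabla\varphi\ne0\qquad\text{and}\qquad \Upsilon=|\nabla\varphi|^2-\lambda_\ell\varphi^2\ne0
\end{equation}
at some point $y_*$ in the interior of a face. In the Neumann case, choose $y_*$ close to a vertex.

Round off the edges to get a smooth convex set $O$. As the rounding shrinks, eigenvalues and eigenfunctions converge \cite[Section 2.3]{Hen}, the latter in $C^1$ near $y_*$ by (E2). We may thus assume that $\lambda=\lambda_\ell$ is simple for $O$, and that \eqref{eq:nondeg} holds near $y_*$. There $O=\{t<0\}$ in Cartesian coordinates $(x,t)$. All the perturbations below tend to zero and belong to the model if $L$ is large.

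We use the method of two fuzzy hypotheses \cite[Section 2.7.4]{Tsy} in the following form. Suppose that two priors give mixtures at total variation distance at most $1/4$. Suppose also that the means of $\lambda$ under them differ by $\varDelta$, and that its variances are $o(\varDelta^2)$. Then every estimator has error at least $\varDelta/4$ with probability at least $1/4$, for some parameter.

\subsection{Second variation under a localized perturbation}

\begin{lemma}\label{lem:second}
Consider smooth paths of coefficients on $O$, bounded in Lipschitz norm and converging uniformly to $(I_d,1)$ as $r\to0$. Suppose that $\dot c$ and $\ddot c$ are supported in $B(y,Cr)$, with $|\dot c|\lesssim a$ and $|\ddot c|\lesssim a^2$. Let $(\lambda_0,\varphi_0)$ be the unperturbed eigenpair, and $p=\nabla\varphi_0(y)$. Then, uniformly,
\[
\ddot\lambda=\int\bigl(p\cdot\ddot Ap-\lambda_0\varphi_0(y)^2\ddot\mu\bigr)-2\|\dv(\dot Ap)\|_{W^{-1,2}}^2+o(a^2r^d).
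\]
\end{lemma}

\begin{proof}
By (E2) and simplicity, $\varphi\to\varphi_0$ in $C^1$. We have $\dot\lambda=\int(\nabla\varphi\cdot\dot A\nabla\varphi-\lambda\dot\mu\varphi^2)=O(ar^d)$, and
\[
\ddot\lambda=\int(\nabla\varphi\cdot\ddot A\nabla\varphi-\lambda\ddot\mu\varphi^2)+2\int(\nabla\varphi\cdot\dot A\nabla\dot\varphi-\lambda\dot\mu\varphi\dot\varphi)-\dot\lambda\int\dot\mu\varphi^2 .
\]
Moreover
\[
-\dv(A\nabla\dot\varphi)-\lambda\mu\dot\varphi=\dv(\dot A\nabla\varphi)+(\lambda\dot\mu+\dot\lambda\mu)\varphi,\qquad 2\int\mu\varphi\dot\varphi=-\int\dot\mu\varphi^2 .
\]
As in Proposition~\ref{prop:pert}, simplicity and (E1) give $\|\dot\varphi\|_{W^{1,q}}\lesssim ar^{d/q}$ for each fixed $q$. Take $q$ slightly below $2$. The Sobolev embedding shows that $\|\dot\varphi\|_2$ and $\|\dot\mu\varphi\|_{W^{-1,2}}$ are $o(ar^{d/2})$. Hence $(1-\Delta)\dot\varphi=\dv(\dot Ap)+o(ar^{d/2})$ in $W^{-1,2}$. Substituting in the formula for $\ddot\lambda$ gives the result.
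\end{proof}

We apply the lemma to bumps with a smooth compactly supported profile $\beta$. After rescaling by $r$, the $W^{-1,2}$-norm converges to the dual of the homogeneous Dirichlet norm, on the whole space or on the half-space. One inequality follows by using compactly supported test functions, and the other by weak compactness. Below, $\hat\beta$ is the unitary Fourier transform.

For a relative perturbation $w=r^s\beta((\cdot-y)/r)$ of the density at an interior point, we have, to leading order, $\dot c=\alpha w\,(I_d,1)$ and $\ddot c=\alpha(\alpha-1)w^2(I_d,1)$. Hence
\begin{equation}\label{eq:bulk2}
\ddot\lambda=r^{2s+d}\Bigl(\int\Bigl[\alpha(\alpha-1)\Upsilon(y)-2\alpha^2\frac{(p\cdot\xi)^2}{|\xi|^2}\Bigr]|\hat\beta(\xi)|^2\dd\xi+o(1)\Bigr).
\end{equation}

For a perturbation $b=r^\gamma\beta((\cdot-y)/r)$ of the flat face, use the vertical displacement $U=b(x)\chi(t/r)$ in \eqref{eq:pull}. Then $\ddot\mu=0$ and, to leading order,
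\[
\dot Ap=(\partial_tU)p-p_d\nabla U-(p\cdot\nabla U)e_d,\qquad p\cdot\ddot Ap=2p_d^2|\nabla U|^2 .
\]
In the Dirichlet case $p=p_de_d$, so $\dot Ap=-p_d\nabla U$. The lemma gives $2|p|^2$ times the energy of the harmonic extension of $b$. In the Neumann case $p_d=0$, and $\int\dot Ap\cdot\nabla\zeta=\int_{t=0}b\,p\cdot\nabla\zeta$. In both cases,
\begin{equation}\label{eq:bdry2}
\ddot\lambda=2r^{2\gamma-1+m}\Bigl(\int\mathfrak s_p|\hat\beta|^2+o(1)\Bigr),\qquad
\mathfrak s_p(\xi)=\begin{cases}|p|^2|\xi|&\text{(Dirichlet),}\\-(p\cdot\xi)^2/|\xi|&\text{(Neumann).}\end{cases}
\end{equation}

These formulas hold uniformly in the presence of other bumps. Suppose that independent centered bumps are added one at a time, each along a segment. The first-order terms then have mean zero, and each bump changes $\E\lambda$ by
\begin{equation}\label{eq:lindeberg}
\E\int_0^1(1-\sigma)\ddot\lambda(\sigma)\dd\sigma .
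\end{equation}

\subsection{Minimax lower bounds from the density}
Let $\alpha\ne0$ and $\Omega=O$. The function $\Upsilon$ is nonzero and has integral zero. By (E4), some smooth perturbation of the uniform density with integral zero has $\dot\lambda\ne0$. Le Cam's two-point method gives the lower bound $n^{-1/2}$.

Let $s<d/4$. The bracket in \eqref{eq:bulk2} is not constant in $\xi$. We can therefore choose $\beta$ with $\int\beta=0$, and a small interior cube near $y_*$, on which the integral in \eqref{eq:bulk2} has a fixed sign and is bounded away from zero. Place $M\asymp r^{-d}$ disjoint bumps in the cube, with independent random signs.

By \eqref{eq:lindeberg}, $|\E\lambda-\lambda_0|\gtrsim r^{2s}$. By (E4) and the Efron--Stein inequality, $\operatorname{Var}\lambda\lesssim Mr^{2s+2d}=o(r^{4s})$. The classical computation for random signs, as in \cite{BM}, bounds the $\chi^2$-divergence of the mixture from the uniform law by $\cosh(Cnr^{2s+d})^M-1$. This is small for $r=cn^{-2/(4s+d)}$. We obtain the lower bound $n^{-4s/(4s+d)}$.

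\subsection{Minimax lower bounds from the boundary}
We now prove the lower bound in Theorem~\ref{thm:uniform}. Since $\cU_\gamma(L)\subset\cP_{\gamma,s}(L)$ and $\theta_{\mathrm u}\le\theta$, this will also complete the proof of Theorem~\ref{thm:lower}.

It suffices to consider a Poisson process of intensity $2n/|O|$ on $\Omega$. Such a process contains $n$ independent uniform points, except with exponentially small probability. In this subsection $r_0=n^{-z_h}$. Divide a small fixed patch of the face around $y_*$ into $\asymp r_0^{-m}$ \emph{coarse cells} of side $r_0$. In each cell, measure $x$ in units of $r_0$ and $t$ in units of $r_0^\gamma$. The cell becomes $[0,1]^m$, and the intensity becomes the constant $\varkappa=2/|O|$. Fix $\chi_0\in C_c^\infty((0,1)^m)$ with values in $[0,1]$, equal to $1$ on $[\frac14,\frac34]^m$.

\medskip\noindent\textbf{The bound $n^{-(1+\rho)/2}$.}
Independently in each cell, take $h=\chi_0$ or $h=0$, with prior odds $\exp(\varkappa\int\chi_0)$ to $1$. If no point is seen in $\{0<t<\chi_0\}$, the posterior odds are even. With probability tending to one, this happens in $M\gtrsim r_0^{-m}$ cells. The posterior is then uniform on $\{0,1\}^M$.

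By (E4) and \eqref{eq:nondeg}, adding any one bump moves $\lambda$ by at least $c/n$, always in the same direction. The configurations for which $\lambda$ lies in a given interval of length less than $kc/n$ thus contain no chain of $k+1$ elements. By the theorem of Erdős \cite{Erd}, there are at most $k\binom M{\lfloor M/2\rfloor}\le k2^M/\sqrt M$ of them. Taking $k=\lfloor\sqrt M/2\rfloor$ shows that the risk is $\gtrsim\sqrt M/n\gtrsim n^{-(1+\rho)/2}$.

\medskip\noindent\textbf{The bound $n^{-\theta}$.}
We may assume that $\theta<(1+\rho)/2$, which forces $m\ge2$. In the Neumann case, choose the coordinates so that $\nabla\varphi_0(y_*)$ is parallel to $e_1$. Let $\beta\ne0$ be smooth, supported in $(-\frac12,\frac12)^m$, bounded by $1$, and odd in $x_2$. Put
\[
\beta_{\omega,\vartheta}(x)=\beta(x)\cos(\omega x_1+\vartheta),\qquad \vartheta\text{ uniform on }[0,2\pi].
\]
This random function is centered and has integral zero. At each point $x$, \emph{its law does not depend on $\omega$}. On the other hand, $|\E\int\mathfrak s_p|\hat\beta_{\omega,\vartheta}|^2|$ grows linearly in $\omega$. We can thus take $\omega_0=0$ and fix $\omega_1$ so that the difference of the two expectations has a fixed sign and is bounded away from zero on a small patch.

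For $j=0,1$, define a prior as follows, independently in each coarse cell. With probability $1/2$, take $h=\bar h:=(m+2)\chi_0$. Otherwise take
\[
h(x)=h^\circ(x)+\epsilon^\gamma\sum_k\beta_{\omega_j,\vartheta_k}\Bigl(\frac{x-x_k}\epsilon\Bigr),\qquad h^\circ(x)=\chi_0(x)(a_0+a_1\cdot x).
\]
Here $(a_0,a_1)$ is uniform on $[-1,1]^{1+m}$, and the phases $\vartheta_k$ are independent. The $x_k$ are the centers of $\asymp\epsilon^{-m}$ disjoint \emph{fine cells} of side $\epsilon$ in $[\frac14,\frac34]^m$. We always have $|h|\le\bar h$. In the original units, $h$ is bounded in $C^\gamma$ and the fine cells have side $r=\epsilon r_0$.

By \eqref{eq:bdry2} and \eqref{eq:lindeberg}, the means of $\lambda$ under the two priors differ by $\varDelta\gtrsim r^{2\gamma-1}$. By (E4), resampling one coarse cell changes $\lambda$ by $O(1/n)$. Both variances are therefore $O(r_0^{-m}n^{-2})=O(n^{-1-\rho})$.

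It remains to compare the two mixtures in one coarse cell. Only the points in $\{|t|<\bar h(x)\}$ matter. With respect to the Poisson process on this set, the mixtures have densities
\[
\mathsf L_j=\frac12+\frac12\E_j\Bigl[\exp\Bigl(\varkappa\int(\bar h-h^\circ)\Bigr)\prod_i\ones\{t_i<h(x_i)\}\Bigr].
\]
Condition on $h^\circ$, and call a point \emph{critical} if $|t_i-h^\circ(x_i)|\le\epsilon^\gamma$. The expectation factorizes over the fine cells. A fine cell with at most one critical point gives the same factor under both priors. Consequently
\[
|\mathsf L_1-\mathsf L_0|\lesssim\sum_{i\ne i'}\ones\{x_i,x_{i'}\text{ lie in the same fine cell}\}\ \Gamma_{x_i,x_{i'}}(t_i,t_{i'}),
\]
where $\Gamma$ is the probability, over $h^\circ$, that both points are critical.

The vector $(h^\circ(x),h^\circ(x'))$ has a density bounded by $C/|x-x'|$, so the squared $L^2$-norm of this density is at most $C/|x-x'|$. The function $\Gamma_{x,x'}$ is the convolution of this density with the indicator of a square of side $2\epsilon^\gamma$. By Young's inequality, $\|\Gamma_{x,x'}\|_2^2\lesssim\epsilon^{4\gamma}/|x-x'|$. The number of points has bounded moments, and $\mathsf L_0\ge1/2$. By the Cauchy--Schwarz inequality, the $\chi^2$-divergence in one cell is at most a constant times
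\[
\epsilon^{4\gamma}\int_{|x|\le\sqrt m\,\epsilon}\frac{\mathrm dx}{|x|}\lesssim\epsilon^{4\gamma+m-1}.
\]

The cells are independent. Hence the total variation distance is at most $1/4$ if $r_0^{-m}\epsilon^{4\gamma+m-1}$ is a small constant. This means $r\asymp n^{-Z_h}$, so $\varDelta\gtrsim n^{-\theta}$. The variances are $o(\varDelta^2)$ because $2\theta<1+\rho$. This completes the proofs of Theorems~\ref{thm:lower} and~\ref{thm:uniform}.\qed

\appendix

\section{Approximations of identity}\label{app:kernels}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
Take a finite smooth partition of unity $(\chi_i)$ and set, in charts if $E=\Sigma$,
\[
\pi_Dg(y)=\sum_i\chi_i(y)\int k_i(\xi)\,g(y+\xi/D)\dd\xi .
\]
Each $k_i\in C_c^\infty$ has integral one and vanishing moments of orders $1$ to $\lceil2s+3\rceil$. Such a function can be supported in any prescribed ball.

The domains of a local model satisfy a common interior cone condition. For $E=\R^d$, choose the $\chi_i$ near the boundary with small supports, and support each corresponding $k_i$ in a small ball around an inward normal vector. This gives (K4). Properties (K1) and (K2) follow from Taylor's formula.

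For (K3) we use the convolution argument of \cite{GN}. The function
\[
\Gamma_i(\xi)=\int\chi_i(y)\phi(y)g(y+\xi)\dd y
\]
belongs to $B^{\sigma+\sigma'}_{\infty,\infty}$, by Young's inequality applied to Littlewood--Paley pieces. The vanishing moments then give $\int k_i(\xi)(\Gamma_i(\xi/D)-\Gamma_i(0))\dd\xi=O(D^{-\sigma-\sigma'})$.
\end{proof}

\section{Control of the variance exponents}\label{app:LP}

We prove Lemma~\ref{lem:LP}. In the uniform model there are no bulk slots, and $a=0$ throughout.

\subsection{Three inequalities}
By \eqref{eq:e}, we have $1/e\ge\max(2,1+\frac d{4s})$. Hence, for $a\ge1$,
\begin{equation}\label{eq:B1}
\frac{(a-1)d}{as}\,e-a\le-2e,\qquad\text{with strict inequality if }a\ge3 .
\end{equation}

Next, let $b\ge1$ and $(a,b)\ne(0,2)$. Put $k=a+b$ and $S=as+b(\gamma-1)+1$, so that $S\ge k+1$. We claim that
\begin{equation}\label{eq:B2}
\frac{(k-1)d+b-1}{S}\,e-a-b(1+\rho)<-2e .
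\end{equation}
For $k=1$ this says that $2e<1+\rho$. Let $k\ge2$ and $g=\gamma-\frac12$. From $e<\theta$ and \eqref{eq:id} we get $(1+\rho)/e>1+\frac d{4g}$. By the Cauchy--Schwarz inequality,
\[
\frac{a+b(1+\rho)}e>k+\frac d4\Bigl(\frac as+\frac bg\Bigr)\ge k+\frac{dk^2}{4(as+bg)} .
\]
Now $k\ge2+(b-1)/S$, because $b=1$ when $k=2$. It remains to check that $\frac{as+bg}S\le\frac{k^2}{4(k-1)}$. This follows from
\[
\frac{as+bg}S=1+\frac{b-2}{2S}\le\frac{3k}{2(k+1)}\le\frac{k^2}{4(k-1)},
\]
where the last inequality is $(k-2)(k-3)\ge0$.

Finally, put $\Theta(z)=(2+m/\gamma)(\rho-z)$. By \eqref{eq:id}, boundary slots satisfy $\nu_i=\frac m\gamma\omega_i-\Theta(z)$, and
\begin{equation}\label{eq:B3}
\min(1,\Theta(Z_h))>m\iota,\qquad (m+2)Z_h-2-2\rho=-2\theta+m\iota .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:LP}}
Let $\cN$ contain $a$ bulk slots and $b$ boundary slots.

\medskip\noindent\textbf{Bulk noise only.}
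If $b=0$, let $i$ be a slot of highest level in $\cN$. Since $s\sum_\cN z_j\le e$, the number $V(\cN,i)$ is at most the left-hand side of \eqref{eq:B1} minus $2\sum_{j\notin\cN}\omega_j$. If $a\le2$, some slot lies outside $\cN$, since otherwise the block would have been excluded. So $V<-2e$ in all cases.

\medskip\noindent\textbf{A reduction.}
From now on $b\ge1$. Let $i_0$ be a slot of level $z$. Suppose that $i_0\notin\cN$, and let $i\in\cN$ be a boundary slot. By \eqref{eq:V},
\[
V(\cN\cup\{i_0\},i_0)-V(\cN,i)=\begin{cases}mz_i+2\gamma z-1-\rho&\text{if $i_0$ is a boundary slot,}\\ mz_i+(2s+1)z-1&\text{if $i_0$ is a bulk slot.}\end{cases}
\]
This is nonnegative, since $z\ge z_i\ge z_h$ and $2s+1\ge\gamma$. We may therefore assume that $i_0\in\cN$, and bound $V=V(\cN,i_0)$.

\medskip\noindent\textbf{The case $(a,b)=(0,2)$.}
Here $z\le Z_h$, and some slot lies outside $\cN$. Let $\omega$ be its weight, and let $y\le z$ be the level of the second slot of $\cN$. The condition $B\le e$ gives $(2\gamma-1)y+\omega\le\theta$. By \eqref{eq:B3},
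\[
V\le2z+my-2-2\rho-2\omega\le-2\theta+m\iota-\frac{m\omega}{2\gamma-1}-2\omega .
\]
For a boundary slot, $\omega\ge\rho-Z_h\ge(2\gamma-1)\iota$. For a bulk slot, $2\omega\ge2sz_f\ge\frac4{d+4}>z_h>m\iota$. In both cases $V\le-2\theta<-2e$.

\medskip\noindent\textbf{The other cases.}
Discard the slots outside $\cN$. Divide the slots of $\cN\setminus\{i_0\}$ into a bulk group and a boundary group, and let $x$ and $y$ be their average levels. A variable is omitted if its group is empty. Then $V$ is affine in $(x,y,z)$, and it suffices to bound it at the vertices of the polytope
\[
0\le x\le z,\qquad z/\gamma\le y\le z,\qquad z\ge0,\qquad B\le e,
\]
with the additional constraint $z\le Z_h$ if $i_0$ is a boundary slot. If $i_0$ is a bulk slot, then $B\le e$ forces $z\le e/(s+1)$. So $z<\rho$ on the polytope, and every slot of weight zero has $\nu_j<0$.

At a vertex, one of two things happens.
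\begin{enumerate}[(i)]
\item Every slot has level $z$ or weight zero.
\item The slot $i_0$ is a boundary slot, $z=Z_h$ and $B=e$. The other weights then add up to $e-\gamma Z_h<(\gamma-1)Z_h\le sZ_h$. So no group has level $z$, and at most one group has positive weight.
\end{enumerate}

In case (i), let $a'$ and $b'$ count the bulk and boundary slots of level $z$. If $b'=0$, we conclude by \eqref{eq:B1}, because a boundary slot of weight zero is present. If $b'\ge1$, then
\[
V\le\bigl((a'+b'-1)d+b'-1\bigr)z-a'-b'(1+\rho),\qquad \bigl(a's+b'(\gamma-1)+1\bigr)z\le e .
\]
So \eqref{eq:B2} applies unless $(a',b')=(0,2)$.

In case (ii), suppose that the boundary group is empty or has weight zero. Then $V\le adx-a-1-\rho$ and $(as+\gamma)x\le e$, and \eqref{eq:B2} applies with $b=1$.

Two situations remain: case (i) with $(a',b')=(0,2)$, and case (ii) with a boundary group of positive weight. In both, $i_0$ is a boundary slot, $b\ge2$, the bulk slots have weight zero, and the boundary group has total weight at most $(\gamma-1)Z_h$. Therefore
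\[
V\le-1-\rho+\frac m\gamma(\gamma-1)Z_h-(b-1)\Theta(Z_h)-a=-2\theta+m\iota-(b-2)\Theta(Z_h)-a .
\]
Since $(a,b)\ne(0,2)$, this is less than $-2\theta$ by \eqref{eq:B3}.\qed

\end{document}
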